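\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\pd}{\mathsf{pd}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\bpdim}{\mathsf{bitpdim}}
\newcommand{\bpsize}{\mathsf{bpsize}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\rowspan}{\mathsf{rowspan}}
\newcommand{\calS}{\mathcal{S}}

\title{Nearly Quadratic Lower Bounds for the Bitwise Decomposable Projective Dimension of Subspace Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinesh, Koroth and Sarma (2016) defined two variants, $\upd$ and $\bpdim$, of the projective dimension $\pd$ of Pudl\'ak and R\"odl. Their main result is that the subspace intersection function on $n$ bits has $\pd=O(\sqrt n)$, $\upd=\Omega(n)$ and $\bpdim=\Omega(n^{3/2}/\log n)$. We prove the following.
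\begin{enumerate}
\item[(a)] After an invertible linear change of variables in which every new bit is the sum of at most two old bits, the same function satisfies
\[
\pd=O(\sqrt n),\qquad \upd=\Omega(n),\qquad \bpdim=\Omega\!\left(\frac{n^2}{\log^2 n}\right).
\]
\item[(b)] With no change of variables, subspace intersection in dimension $d$ over $\F_{2^d}$ has $\bpdim=\Omega(n^{5/3}/\log n)$, while its projective dimension over that field is $O(n^{1/3})$.
\item[(c)] Over every finite field, every bipartite graph has $\upd=O(\pd^4)$.
\end{enumerate}
Results (a) and (b) are cases of one trade-off, which contains the earlier bound and is the best that counting subfunctions can give. We do not improve the bound for the original encoding over $\F_2$.
\end{abstract}

\section{Introduction}

One way to separate $\mathsf{P}$ from $\mathsf{L}$ is to find a function in $\mathsf{P}$ that needs branching programs of super-polynomial size. The largest size lower bound known for such a function on $n$ bits is $\Omega(n^2/\log^2 n)$. It comes from Nechiporuk's method of counting subfunctions \cite{Nec66}, which cannot give more (see \cite{BGMS}).

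Pudl\'ak and R\"odl \cite{PR92} proposed a route through linear algebra. They assign subspaces to the two halves of the input so that the subspaces meet nontrivially exactly when the function is $1$. The least ambient dimension, $\pd(f)$, is a lower bound on the branching program size $\bpsize(f)$. Dinesh, Koroth and Sarma \cite{DKS} studied two restrictions of such assignments. In $\upd$, intersections have dimension at most one. In $\bpdim$, the subspaces are assembled bit by bit from differences of standard basis vectors. They showed that $\bpdim$ is polynomially related to $\bpsize$.

Their candidate for strong lower bounds is the function $\SI_d$, which asks whether the row spaces of two $d\times d$ matrices meet nontrivially. Over $\F_2$ they proved $\pd(\SI_d)=d$ and $\upd(\SI_d)=\Omega(d^2)$. Their main result \cite[Theorem 1.3]{DKS} is
\begin{equation}\label{eq:dks}
\bpdim(\SI_d)=\Omega(d^3/\log d).
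\end{equation}
With $n=2d^2$ this is $\Omega(n^{3/2}/\log n)$, a factor of about $\sqrt n$ below the bound they obtain for Element Distinctness. We know of no later improvement. They ask whether the linear algebra of the problem can give more, and whether the gap between $\pd$ and $\upd$ can be amplified.

\medskip
\noindent{\bf Our Results:}
The measures $\pd$ and $\upd$ depend only on the bipartite graph of a function, whereas $\bpdim$ also depends on how the vertices are written in bits. We determine how much subfunction counting can prove for subspace intersection, in terms of the size of the field and the rank of the change that one input bit causes.

Take the matrices over $\F_{2^\ell}$. Cut every diagonal of the first matrix into runs of at most $\rho$ entries, and write each run as its first entry followed by its successive differences. Call the resulting function $\SI_{d,\ell,\rho}$ (Definition~\ref{def:si}). It has $n=2d^2\ell$ input bits, and its graph does not depend on $\rho$ up to isomorphism. The function in \eqref{eq:dks} is $\SI_{d,1,1}$.

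\begin{theorem}[Main Result]\label{thm:main}
For all integers $d\ge2$, $\ell\ge1$ and $1\le\rho\le d/(48\log d)$,
\[
\bpdim(\SI_{d,\ell,\rho})=\Omega\!\left(\frac{n\,d\,\min\{\rho\ell,\,d\}}{\log d}\right),
\qquad\text{where } n=2d^2\ell .
\]
The same bound holds for $\bpsize(\SI_{d,\ell,\rho})$.
\end{theorem}

The case $\ell=\rho=1$ is \eqref{eq:dks}. Increasing either parameter gives a larger exponent.

\begin{corollary}\label{cor:main}
For all sufficiently large $d$ the following hold.
\begin{enumerate}
\item[(a)] Let $f=\SI_{d,1,\rho}$ with $\rho=\lfloor d/(48\log d)\rfloor$. Then $\pd_{\F_2}(f)=d$, $\upd_{\F_2}(f)=\Omega(d^2)$, and
\[
\bpdim(f)=\Omega(d^4/\log^2 d)=\Omega(n^2/\log^2 n).
\]
\item[(b)] Let $f=\SI_{d,d,1}$, that is, $\SI_d$ over $\F=\F_{2^d}$ written entry by entry. Then $\pd_\F(f)\le d$ and
\[
\bpdim(f)=\Omega(d^5/\log d)=\Omega(n^{5/3}/\log n).
\]
\end{enumerate}
\end{corollary}

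Part (a) keeps the graph of \cite{DKS}, and hence their values of $\pd$ and $\upd$. It raises the third measure to the best bound known for any explicit function. For the function in part (b), the row-by-row count of \cite{DKS} gives $\Omega(n^{4/3}/\log n)$.

We next show that the trade-off is exact for the method. For a set $Q$ of input bits, let $H_f(Q)$ be the logarithm of the number of subfunctions of $f$ on $Q$. Up to a constant factor, the bound that subfunction counting gives for $\bpdim$ or $\bpsize$ is
\[
\nu(f)=\max\ \sum_r \frac{H_f(Q_r)}{\log (H_f(Q_r)+2)},
\]
where the maximum is over partitions of the input bits into blocks $Q_r$.

\begin{theorem}\label{thm:limit}
Let $d\ge 2$ and $1\le\rho\le d/\log d$. Let $f(x,y)=\SI_d(A(x),B(y))$ be a function of $n$ bits, where $A$ and $B$ are $\F_2$-affine maps into the $d\times d$ matrices over $\F_{2^\ell}$. Suppose that flipping any one bit changes $A$ or $B$ by a matrix of rank at most $\rho$. Then
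\[
\nu(f)=O\!\left(\frac{n\,d\,\min\{\rho\ell,\,d\}}{\log d}\right).
\]
\end{theorem}

This marks where our results stop. We do not improve \eqref{eq:dks} for $\SI_{d,1,1}$ itself, and by Theorem~\ref{thm:limit} no choice of blocks can do so. Nor do we exceed $n^2/\log^2 n$ for any function.

Finally, we bound how far the gap between $\pd$ and $\upd$ can be amplified.

\begin{theorem}\label{thm:upd}
Over every finite field $\F$, $\upd_\F(\SI_d)=O(d^4)$. Consequently $\upd_\F(G)=O(\pd_\F(G)^4)$ for every bipartite graph $G$.
\end{theorem}

For the function in Corollary~\ref{cor:main}(b), it follows that $\bpdim$ is polynomially larger than $\upd_\F$. Lower bounds alone do not give such a separation.

\medskip
\noindent{\bf Earlier Work:}
Kloss \cite{Kl66} applied Nechiporuk's method to the determinant over $\F_2$, and its adaptation to $\bpdim$ is due to \cite{DKS}. Wegener and Woelfel \cite{WW} bounded the reach of the method for integer multiplication. Our Lemma~\ref{lem:switch} adapts Lupanov's idea \cite{Lup56} of joining two trees by a matrix of constants; see \cite{Juk12,BGMS}. The cubic exponent in its count over large fields has the same order as that in Alon's count of real matroids \cite{Al86}. Taking differences along diagonals is the displacement operator of Kailath, Kung and Morf \cite{KKM}, here restarted every $\rho$ rows. Theorems~\ref{thm:limit} and~\ref{thm:upd} use published results stated in the next section.

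\section{Preliminaries}

Logarithms are to base $2$, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. A \emph{subfunction} of $f$ on a set $Q$ of variables is obtained by fixing all variables outside $Q$. The $i$th standard basis vector is $e_i$.

For a bipartite graph $G$, $\pd_\F(G)$ is the least $D$ for which the vertices can be assigned subspaces of $\F^D$ so that two vertices on opposite sides are adjacent exactly when their subspaces meet nontrivially. The measure $\upd_\F(G)$ also requires these intersections to have dimension at most $1$. A function $f(x,y)$ is identified with the graph whose edges are the pairs with $f(x,y)=1$.

\begin{definition}[\cite{DKS}]\label{def:bit}
The \emph{bitwise decomposable projective dimension} $\bpdim(f)$ is the least $D$ for which there are subspaces $U_i^a$ and $V_j^b$ of $\F_2^D$, one for each literal $x_i=a$ and $y_j=b$, such that:
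\begin{enumerate}
\item $f(x,y)=1$ if and only if $\big(\sum_i U_i^{x_i}\big)\cap\big(\sum_j V_j^{y_j}\big)\ne\{0\}$;
\item each of these subspaces is spanned by vectors of the form $e_p-e_{p'}$;
\item the sum of all the $U_i^a$ is direct, and so is the sum of all the $V_j^b$.
\end{enumerate}
\end{definition}

For $A,B\in\F^{d\times d}$, set $\SI_d(A,B)=1$ exactly when $\rowspan(A)\cap\rowspan(B)\neq\{0\}$. Assigning to each matrix its row space shows that $\pd_\F(\SI_d)\le d$.

\begin{definition}\label{def:si}
Let $\F=\F_{2^\ell}$, and write its elements as $\ell$ bits in a fixed $\F_2$-basis $\theta_1,\dots,\theta_\ell$. For $X\in\F^{d\times d}$, define $A=\sigma_\rho(X)$ by
\[
A_{i,j}=\begin{cases}
X_{i,j} & \text{if } \rho \text{ divides } i-1, \text{ or } j=1,\\
X_{i,j}+A_{i-1,j-1} & \text{otherwise.}
\end{cases}
\]
Then $\SI_{d,\ell,\rho}(X,B)=\SI_d(\sigma_\rho(X),B)$.
\end{definition}

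\emph{Diagonal $s$} is the set of positions $(i,i+s)$. The map $\sigma_\rho$ acts on each diagonal separately as a linear bijection, and $\sigma_1$ is the identity. Flipping one bit of $X$ changes at most $\rho$ entries of $A$. Hence Theorem~\ref{thm:limit} applies to $\SI_{d,\ell,\rho}$.

We use three published results.
\begin{description}
\item[Zero patterns \cite{RBG}.] Let $P_1,\dots,P_m$ be polynomials of degree at most $\Delta$ in $N$ variables over any field. As the point $\xi$ varies, the set $\{i:P_i(\xi)=0\}$ takes at most $(1+m\Delta)^N$ values.

\item[Moore determinant {\cite[Lemma 3.51]{LN}}.] Elements $c_1,\dots,c_m$ of a finite extension of $\F_q$ are linearly dependent over $\F_q$ if and only if $\det\big(c_j^{\,q^{i-1}}\big)_{i,j\in[m]}=0$.

\item[Determinant as a path sum \cite{MV}.] For every $m$ there is a directed acyclic graph with $O(m^3)$ vertices, a source and a sink, with the following property. Each edge is labelled by $\pm1$ or by an entry of a generic $m\times m$ matrix, and the determinant is the sum, over source-to-sink paths, of the product of the labels.
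\end{description}

\section{Projective Dimension with Intersection Dimension 1}

We express subspace intersection as the vanishing of one determinant over an extension field. We then split the linear equations that evaluate this determinant between the two sides.

\begin{proof}[Proof of Theorem~\ref{thm:upd}]
Let $\F=\F_q$, and let $U,V\subseteq\F^d$ be the two row spaces. Place them in the first summand of $\F^{3d}=\F^d\oplus\F^d\oplus\F^d$. Extend a basis of $U$ to independent vectors $c_1,\dots,c_d$ using vectors of the second summand. Extend a basis of $V$ to independent vectors $c_{d+1},\dots,c_{2d}$ using the third summand. Then $c_1,\dots,c_{2d}$ are dependent exactly when $U\cap V\ne\{0\}$.

Identify $\F^{3d}$ with $K=\F_{q^{3d}}$, and let $C=(c_j^{\,q^{i-1}})_{i,j\in[2d]}$. Then $\det C=0$ exactly when $U\cap V\neq\{0\}$. The first $d$ columns of $C$ depend only on $U$, and the others only on $V$.

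Take the graph that computes $\det C$ as a path sum, with source $v_0$ and sink $v_1$. Call an edge \emph{left} if its label is an entry of the first $d$ columns, and \emph{right} otherwise. Write $\omega(u,v)$ for the label of the edge $(u,v)$. The ambient space has two coordinates $p_v,r_v\in K$ for each vertex $v$, so its dimension over $\F$ is $O(d^4)$. Assign to $U$ the $\F$-subspace defined by
\[
r_v=\sum_{(u,v)\text{ left}}\omega(u,v)\,p_u\quad\text{for all } v.
\]
Assign to $V$ the $\F$-subspace defined by
\[
p_{v_0}\in\F,\qquad p_{v_1}=0,\qquad
p_v=r_v+\sum_{(u,v)\text{ right}}\omega(u,v)\,p_u\quad\text{for all } v\ne v_0.
\]
Leave aside the equation $p_{v_1}=0$. By induction in topological order, the other conditions have exactly one common solution for each value of $p_{v_0}\in\F$. In that solution $p_v$ is $p_{v_0}$ times the path sum from $v_0$ to $v$. In particular $p_{v_1}=p_{v_0}\det C$. So the intersection has dimension $1$ if $\det C=0$, and dimension $0$ otherwise.

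For a general graph $G$, take a projective assignment in dimension $d=\pd_\F(G)$ and apply this construction to its subspaces.
\end{proof}

\section{Bitwise Decomposable Projective Dimension}

\subsection{Counting Subfunctions}

We need a form of the counting theorem of \cite[Section 5.2]{DKS}, and include a short proof.

\begin{lemma}\label{lem:count}
Let $Q_1,\dots,Q_m$ be disjoint sets of $x$-variables. Suppose $f$ has at least $2^H$ subfunctions on each of them, where $H\ge2$. Then $\bpdim(f)\ge mH/(4\log H)$.
\end{lemma}

\begin{proof}
Take an assignment in dimension $D$ as in Definition~\ref{def:bit}. View $e_p-e_{p'}$ as an edge between $p$ and $p'$ in a multigraph on $[D]$. A list of such vectors is dependent exactly when its edges contain a cycle.

Choose a basis of edges for each $U_i^a$. By condition 3, all these edges together are independent. Hence $\sum_r\eta_r\le D$, where $\eta_r$ is the number of edges belonging to variables in $Q_r$.

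Fix $r$, write $\eta=\eta_r$, and fix all variables outside $Q_r$. Let $G_0$ consist of the edges selected by the fixed $x$-variables, together with a basis of edges for $\sum_jV_j^{y_j}$. The $x$-edges are independent, and so are the $y$-edges. Therefore $f=1$ exactly when $G_0$ and the edges selected by $Q_r$ together contain a cycle.

If $G_0$ has a cycle, the subfunction is the constant $1$. Otherwise, contract each component of $G_0$. Now $f=1$ exactly when the edges selected by $Q_r$ contain a cycle, loops included. So the subfunction is determined by how the components of $G_0$ partition the at most $2\eta$ endpoints of the edges of $Q_r$. Thus
\[
2^H\le 1+(2\eta)^{2\eta},
\]
with $0^0=1$. This gives $\eta\ge1$ and $H/2\le H-1\le2\eta\log(2\eta)$. Either $2\eta\ge H$, or $\log(2\eta)<\log H$. In both cases $\eta\ge H/(4\log H)$. Summing over $r$ proves the lemma.
\end{proof}

\subsection{Lower Bounds for Subspace Intersection}

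The plan is as follows. A block will consist of $O(d/\rho)$ bits on one diagonal, each controlling about $\rho$ entries of $A$. Each such entry acts as a switch, which multiplies one unknown by one bit of the block. The row space of $B$ imposes linear equations that wire the switches into two trees of $\Omega(d)$ monomials each, joined by an arbitrary coefficient matrix. A third group of switches reads off the value of the resulting polynomial. A single block therefore determines $\Omega(d^2)$ coefficients, each of up to $\ell$ bits.

Every bit has only a limited number of switches, so the trees must use the bits evenly.

\begin{lemma}\label{lem:tree}
Let $g,k,t$ be positive integers with $t\le gk/2$ and $t\le2^{k/2}$. There is a family $\calS$ of $t$ nonempty subsets of $[k]$, each with a marked element $\mu(S)\in S$, such that:
\begin{enumerate}
\item for each $S\in\calS$, the set $S^-=S\setminus\{\mu(S)\}$ lies in $\calS\cup\{\emptyset\}$;
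\item each $j\in[k]$ is the marked element of at most $g$ sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the empty family and add one set at a time. While there are fewer than $t$ sets, fewer than $k/2$ elements have been marked $g$ times. Let $J$ consist of the remaining elements. Then $2^{|J|}>t\ge|\calS\cup\{\emptyset\}|$, so some subset of $J$ is missing from $\calS\cup\{\emptyset\}$. Add an inclusion-minimal missing subset of $J$, and mark any of its elements. Both properties are preserved.
\end{proof}

The map $S\mapsto S^-$ makes $\calS\cup\{\emptyset\}$ a tree with root $\emptyset$.

Now let $I$ be a finite set. Suppose each $i\in I$ carries one of the $3k$ Boolean variables $u_j,v_j,w_j$, $j\in[k]$, and each variable is carried by at least $g$ elements. For an assignment $z=(u,v,w)$, let $z(i)$ be the value of the variable carried by $i$. Over $\F=\F_{2^\ell}$, put
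\[
\Gamma_z=\{(a,c)\in\F^I\times\F^I:\ c_i=z(i)\,a_i\text{ for all }i\in I\}.
\]
For a subspace $W\subseteq\F^I\times\F^I$, let $f_W(z)=1$ exactly when $\Gamma_z\cap W\ne\{0\}$.

\begin{lemma}\label{lem:switch}
Let $g,k,t$ be as in Lemma~\ref{lem:tree}, and let $h=\min\{\ell,k\}$. There are at least $2^{ht^2}$ distinct functions $f_W$.
\end{lemma}

\begin{proof}
Take $\calS$ from Lemma~\ref{lem:tree}. By its second property, we can choose pairwise distinct elements of $I$ as follows:
\begin{itemize}
\item for each $S\in\calS$, an element $\alpha(S)$ carrying $u_{\mu(S)}$;
\item for each $T\in\calS$, an element $\beta(T)$ carrying $v_{\mu(T)}$;
\item for each $j\in[h]$, an element $\gamma(j)$ carrying $w_j$.
\end{itemize}
Let $\Theta$ be the $\F_2$-span of $\theta_1,\dots,\theta_h$, and let $M\in\Theta^{\calS\times\calS}$. Write $\lambda$ for the coordinate $a_{\gamma(1)}$, and read $c_{\alpha(\emptyset)}$ as $\lambda$. Define $W_M$ by the homogeneous linear equations
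\begin{align}
a_{\gamma(j)}&=\lambda\quad(j\in[h]),\qquad a_i=0\quad(i\text{ not chosen above}),\label{e1}\\
a_{\alpha(S)}&=c_{\alpha(S^-)}\quad(S\in\calS),\label{e2}\\
a_{\beta(T)}&=\sum_{S\in\calS}M_{S,T}\,c_{\alpha(S)}+\sum_{R\in\calS:\,R^-=T}c_{\beta(R)}\quad(T\in\calS),\label{e3}\\
\sum_{T\in\calS:\,T^-=\emptyset}c_{\beta(T)}&=\sum_{j=1}^h\theta_j\,c_{\gamma(j)}.\label{e4}
\end{align}
Write $u^S=\prod_{j\in S}u_j$ and $v^T=\prod_{j\in T}v_j$, and let
\[
p_M(u,v)=\sum_{S,T\in\calS}M_{S,T}\,u^Sv^T.
\]

\begin{claim}\label{cl:solve}
$f_{W_M}(u,v,w)=1$ if and only if $p_M(u,v)=\sum_{j=1}^h w_j\theta_j$.
\end{claim}

\begin{proof}
We solve \eqref{e1}--\eqref{e3} inside $\Gamma_z$. Equation \eqref{e1} gives $c_{\gamma(j)}=\lambda w_j$. Equation \eqref{e2} gives $c_{\alpha(S)}=u_{\mu(S)}c_{\alpha(S^-)}$, so $c_{\alpha(S)}=\lambda u^S$ by induction on $|S|$. Put $L_T=\sum_SM_{S,T}u^S$. Then \eqref{e3} gives
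\[
c_{\beta(T)}=v_{\mu(T)}\Big(\lambda L_T+\sum_{R:\,R^-=T}c_{\beta(R)}\Big).
\]
By induction from the leaves of the tree,
\[
c_{\beta(T)}=\lambda\sum_{R}v^{R\setminus T^-}L_R,
\]
where $R$ ranges over $T$ and its descendants.

Thus \eqref{e1}--\eqref{e3} have exactly one solution in $\Gamma_z$ for each $\lambda\in\F$, and it is zero exactly when $\lambda=0$. Every $R\in\calS$ lies in the subtree of exactly one child of the root. So for this solution \eqref{e4} reads $\lambda\,p_M(u,v)=\lambda\sum_jw_j\theta_j$. The claim follows.
\end{proof}

For Boolean $u$ and $v$, the value $p_M(u,v)$ lies in $\Theta$. By Claim~\ref{cl:solve}, exactly one choice of $(w_1,\dots,w_h)$ is accepted, namely the coordinates of this value. Hence $f_{W_M}$ determines $p_M$ on the Boolean cube. The monomials $u^Sv^T$ are distinct and multilinear, so they are linearly independent as functions on the cube. Therefore $f_{W_M}$ determines $M$, and there are $|\Theta|^{t^2}=2^{ht^2}$ choices of $M$.
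\end{proof}

It remains to find many disjoint copies of this configuration among the input bits.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
k=\lfloor d/(12\rho)\rfloor,\qquad g=\lfloor\rho/2\rfloor+1,\qquad t=\lfloor gk/2\rfloor,\qquad h=\min\{\ell,k\}.
\]
The hypothesis on $\rho$ gives $d\ge48$ and $k\ge4\log d-1\ge2\log d$. Also $k\ge d/(24\rho)$ and $\rho/2<g\le\rho$. Hence $t\ge2$ and
\[
d/192\le t\le d/24\le 2^{k/2}.
\]
So Lemma~\ref{lem:switch} applies to these parameters.

\medskip\noindent\emph{The blocks.}
Take integers $0\le s\le d/4$, $1\le\varphi\le\lceil\rho/2\rceil$ and $1\le b\le\ell$. The block $Q_{s,\varphi,b}$ consists of the coefficients of $\theta_b$ in the $3k$ entries
\[
X_{i,i+s},\qquad i=(j-1)\rho+\varphi,\quad j\in[3k].
\]
These blocks are pairwise disjoint, and there are at least $d\rho\ell/8$ of them.

Fix one block, and name its bits $z=(u,v,w)$. For $j\in[3k]$, let
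\[
I_j=\{(j-1)\rho+\varphi,\dots,j\rho\},
\]
and let each element of $I_j$ carry the $j$th bit of the block. We have $|I_j|=\rho-\varphi+1\ge g$. Put $I=\bigcup_jI_j$. Every $i\in I$ satisfies $i\le3k\rho\le d/4$.

\medskip\noindent\emph{The restriction.}
Let $\delta=\lfloor d/2\rfloor$. For $i\in I$ we have $i+s\le\delta<i+\delta\le d$. In particular $s\ne\delta$.

Set all bits of $X$ on diagonal $s$ outside the block to zero. By Definition~\ref{def:si}, the matrix $A=\sigma_\rho(X)$ then has $A_{i,i+s}=\theta_bz(i)$ for $i\in I$, and zeros elsewhere on that diagonal.

Since $\sigma_\rho$ is a bijection on each diagonal, we can fix the other diagonals of $X$, independently of $z$, so that $A_{i,i+\delta}=1$ for $i\in I$ and all remaining entries of $A$ vanish. The nonzero rows of $A$ are then
\[
e_{i+\delta}+\theta_bz(i)\,e_{i+s},\qquad i\in I.
\]
The $2|I|$ column indices that occur here are distinct. So the linear map
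\[
\iota:\F^I\times\F^I\to\F^d,\qquad
\iota(a,c)=\sum_{i\in I}\big(a_ie_{i+\delta}+\theta_bc_ie_{i+s}\big)
\]
is injective, and $\rowspan(A)=\iota(\Gamma_z)$.

Given any subspace $W\subseteq\F^I\times\F^I$, fix $B$ to be a $d\times d$ matrix with row space $\iota(W)$. The resulting subfunction on the block is $f_W$.

\medskip\noindent\emph{The count.}
By Lemma~\ref{lem:switch}, every block has at least $2^H$ subfunctions, where
\[
H=ht^2=\Omega\big(d^2\min\{\ell,d/\rho\}\big),\qquad 2\le H\le d^3.
\]
Lemma~\ref{lem:count} now gives
\[
\bpdim(\SI_{d,\ell,\rho})\ \ge\ \frac{d\rho\ell}{8}\cdot\frac{H}{12\log d}
\ =\ \Omega\!\left(\frac{d^3\ell\,\min\{\rho\ell,d\}}{\log d}\right).
\]
This is the stated bound, since $n=2d^2\ell$.

Nechiporuk's theorem (see \cite{Juk12}) says that $m$ disjoint blocks with at least $2^H$ subfunctions each force branching program size $\Omega(mH/\log H)$. So the same blocks give the bound for $\bpsize$.
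\end{proof}

Corollary~\ref{cor:main} follows by substituting the parameters. In part (a), the values of $\pd$ and $\upd$ are those of \cite[Theorem 1.1]{DKS}, because $\sigma_\rho$ only relabels the vertices on one side of the graph.

\begin{remark}\label{rem:transfer}
Each bit of $X$ is a sum of at most two bits of $A$, and each bit of $A$ is a sum of at most $\rho$ bits of $X$. Replacing queries by small parity programs gives
\[
\Omega\big(\bpsize(\SI_{d,\ell,1})\big)\le\bpsize(\SI_{d,\ell,\rho})\le O\big(\rho\cdot\bpsize(\SI_{d,\ell,1})\big).
\]
So the two encodings are equivalent as candidates for super-polynomial lower bounds. The factor $\rho$ is also why Corollary~\ref{cor:main}(a) does not improve \eqref{eq:dks} for the original encoding.
\end{remark}

\subsection{Optimality of the Count}

A block of $k$ bits can affect a matrix in only $k\rho$ directions. The next lemma eliminates the rest of the matrix and counts what remains.

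\begin{lemma}\label{lem:ranks}
Let $E_1,\dots,E_k$ be matrices over $\F=\F_{2^\ell}$ of a common format, with at most $2d$ rows and columns, each of rank at most $\rho$. Let $E(z)=\sum_iz_iE_i$ and $\kappa=\min\{k\rho,2d\}$. There is a set $\mathcal R$ of functions $\{0,1\}^k\to\{0,\dots,2\kappa\}$ with
\[
\log|\mathcal R|=O\big(\kappa^2\min\{\ell,\,k+\log\kappa\}\big)
\]
such that, for every matrix $M$ of the same format, the function $z\mapsto\rank(M+E(z))$ is an integer constant plus a member of $\mathcal R$.
\end{lemma}

\begin{proof}
Pad all matrices with zeros to format $4d\times4d$. The columns of the $E_i$ together span a space of dimension at most $\kappa$, and so do the rows. After row and column operations independent of $M$, we may assume that $E(z)$ is supported in the top left $\kappa\times\kappa$ corner.

Using only the rows and columns outside the corner, bring the bottom right block of $M$ to the form $\mathrm{diag}(\mathrm{Id}_c,0)$. Use this identity block to clear the other entries in its rows and columns. These operations change the corner by a matrix independent of $z$. Deleting the identity block lowers the rank by $c$ and leaves
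\[
\begin{pmatrix}M_1+E(z)&M_2\\M_3&0\end{pmatrix}.
\]
As $M_2$ has $\kappa$ rows, column operations reduce it to at most $\kappa$ nonzero columns. Likewise, row operations reduce $M_3$ to at most $\kappa$ nonzero rows. Therefore
\[
\rank(M+E(z))=c+\rank(M'+E(z))
\]
for some $M'\in\F^{2\kappa\times2\kappa}$ independent of $z$, where on the right $E(z)$ is cut down to format $2\kappa\times2\kappa$. Let $\mathcal R$ consist of the functions $z\mapsto\rank(M'+E(z))$ for all such $M'$. Counting the matrices $M'$ gives $\log|\mathcal R|\le4\kappa^2\ell$.

For the second bound, let $Y_j$ and $Z_j$ be matrices of distinct indeterminates, of formats $j\times2\kappa$ and $2\kappa\times j$. For $z\in\{0,1\}^k$ and $j\in[2\kappa]$, put
\[
P_{z,j}(M')=\det\big(Y_j\,(M'+E(z))\,Z_j\big).
\]
Regard this as a polynomial of degree at most $2\kappa$ in the $4\kappa^2$ entries of $M'$, over the field of rational functions in the indeterminates. For $M'$ over $\F$, its value is nonzero exactly when $\rank(M'+E(z))\ge j$. So the zero pattern of these $2\kappa\cdot 2^k$ polynomials determines the member of $\mathcal R$. The bound on zero patterns gives $|\mathcal R|\le(1+4\kappa^22^k)^{4\kappa^2}$.
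\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We have $\SI_d(A,B)=1$ exactly when
\[
\rank\begin{pmatrix}A\\B\end{pmatrix}<\rank(A)+\rank(B).
\]
Let $Q$ be a block of $k\ge1$ bits, and let $\kappa=\min\{k\rho,2d\}$. Each of the three matrices has the form $M+E(z)$, where $z$ is the assignment to $Q$ and only $M$ depends on the other bits.

Apply Lemma~\ref{lem:ranks} to each of them. A subfunction on $Q$ then has the form $[\,c<R_1(z)+R_2(z)-R_3(z)\,]$, where $c$ is an integer and the $R_i$ come from three fixed sets as in the lemma. The right side of the inequality lies between $-2\kappa$ and $4\kappa$, so only $O(\kappa)$ values of $c$ need be distinguished. Hence
\[
H_f(Q)=O\big(\kappa^2\min\{\ell,\,k+\log\kappa\}\big).
\]
Since $\kappa^2/k\le2d\rho$ and $\rho\le d/\log d$, we have
\[
\frac{\kappa^2\ell}{k}\le2d\rho\ell,\qquad
\frac{\kappa^2(k+\log\kappa)}{k}\le4d^2+2d\rho\log(2d)=O(d^2).
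\]
Thus $H_f(Q)=O(|Q|\Lambda)$, where $\Lambda=d\min\{\rho\ell,d\}\ge d$.

Now take any partition of the input bits. The blocks with $H_f(Q)\le\sqrt d$ contribute at most $n\sqrt d=O(n\Lambda/\log d)$ to the sum defining $\nu(f)$. Every other block contributes at most $2H_f(Q)/\log d$. These contributions also add up to $O(n\Lambda/\log d)$.
\end{proof}

\section{Discussion \& Conclusion}

The proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:limit} together show that
\[
\nu(\SI_{d,\ell,\rho})=\Theta\!\left(\frac{n\,d\,\min\{\rho\ell,d\}}{\log d}\right)
\qquad\text{for } 1\le\rho\le \frac{d}{48\log d}.
\]
So the exponent $3/2$ in \cite{DKS} reflects two choices: the field is $\F_2$, and each bit causes a change of rank one. Enlarging the field raises the exponent to $5/3$, and the method allows no more. Allowing changes of higher rank raises it to $2$.

Two questions remain open. The first is whether $\bpdim(\SI_{d,1,1})=\omega(d^3/\log d)$. A proof would need an argument other than summing subfunction counts over disjoint blocks. The second is the order of $\upd(\SI_d)$, which is now known to lie between $d^2$ and $d^4$. An upper bound of $O(d^{4-\varepsilon})$ over $\F_2$ would separate all three measures polynomially for the function in Corollary~\ref{cor:main}(a).

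\begin{thebibliography}{99}

\bibitem{Al86} N. Alon. The number of polytopes, configurations and real matroids. \emph{Mathematika} 33 (1986), 62--71.

\bibitem{BGMS} P. Beame, N. Grosshans, P. McKenzie and L. Segoufin. Nondeterminism and an abstract formulation of Ne\v{c}iporuk's lower bound method. \emph{ACM Trans. Comput. Theory} 9(1). arXiv:1608.01932 (2016).

\bibitem{DKS} K. Dinesh, S. Koroth and J. Sarma. Characterization and lower bounds for branching program size using projective dimension. \emph{FSTTCS} 2016; \emph{ACM Trans. Comput. Theory} 11(2), 2019. Numbering follows arXiv:1604.07200.

\bibitem{Juk12} S. Jukna. \emph{Boolean Function Complexity: Advances and Frontiers}. Springer, 2012.

\bibitem{KKM} T. Kailath, S.-Y. Kung and M. Morf. Displacement ranks of matrices and linear equations. \emph{J. Math. Anal. Appl.} 68 (1979), 395--407.

\bibitem{Kl66} B. M. Kloss. Estimates of the complexity of solutions of systems of linear equations. \emph{Soviet Math. Dokl.} 7 (1966), 1537--1540.

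\bibitem{LN} R. Lidl and H. Niederreiter. \emph{Finite Fields}, 2nd edition. Cambridge University Press, 1997.

\bibitem{Lup56} O. B. Lupanov. On rectifier and switching-and-rectifier schemes. \emph{Dokl. Akad. Nauk SSSR} 111 (1956), 1171--1174.

\bibitem{MV} M. Mahajan and V. Vinay. Determinant: combinatorics, algorithms, and complexity. \emph{Chicago J. Theoret. Comput. Sci.}, 1997, Article 5.

\bibitem{Nec66} E. I. Nechiporuk. A Boolean function. \emph{Soviet Math. Dokl.} 7 (1966), 999--1000.

\bibitem{PR92} P. Pudl\'ak and V. R\"odl. A combinatorial approach to complexity. \emph{Combinatorica} 12 (1992), 221--226.

\bibitem{RBG} L. R\'onyai, L. Babai and M. K. Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.} 14 (2001), 717--735.

\bibitem{WW} I. Wegener and P. Woelfel. New results on the complexity of the middle bit of multiplication. ECCC Report TR04-107, 2004.

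\end{thebibliography}

\end{document}
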